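\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\begin{document}

\thispagestyle{empty}
\begin{center}
\LARGE Spanning closed trails in directed graphs\\ of small independence number
\vspace{8mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A theorem of Chv\'atal and Erd\H{o}s from 1972 says that a graph is Hamiltonian once its connectivity reaches its independence number. Bang-Jensen and Thomass\'e proposed an arc version for directed graphs: a digraph whose arc-connectivity $\lambda$ is at least its independence number $\alpha$ should be \emph{supereulerian}, that is, it should have a closed trail through all of its vertices.

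The conjecture has been verified for several classes of digraphs. For general digraphs, as far as we know, no lower bound on $\lambda$ in terms of $\alpha$ was known to suffice, even for $\alpha=2$. We prove that $\lambda\ge 2\alpha$ suffices, which is optimal up to the factor $2$. Under the conjectured hypothesis $\lambda\ge\alpha$ we show that at most $\alpha$ vertex-disjoint closed trails cover all vertices, and that one trail is enough if some vertex reaches every other vertex in at most two steps.
\end{abstract}
\newpage

\setcounter{page}{1}

\section{Introduction}

A \emph{trail} in a digraph is a directed walk which repeats no arc, and a digraph is \emph{supereulerian} if it has a closed trail that visits every vertex. This is the analogue of Hamiltonicity in which arcs, rather than vertices, may be used only once. It is just as hard to recognize: if we split every vertex of a digraph into an entrance and an exit joined by one arc, then the spanning closed trails of the new digraph correspond to the Hamilton cycles of the old one.

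It is therefore natural to look for sufficient conditions. The model for ours is the theorem of Chv\'atal and Erd\H{o}s \cite{CE}, by which a graph on at least three vertices is Hamiltonian if its connectivity is at least its independence number. For a digraph $D$, let $\alpha(D)$ be the largest size of a vertex set that spans no arc, and let $\lambda(D)$ be the smallest number of arcs whose deletion destroys strong connectivity. The following conjecture extends the arc version of Camion's theorem \cite{Camion} on strong tournaments to all digraphs.

\begin{conjecture}[Bang-Jensen and Thomass\'e, see \cite{BM}]\label{conj}
Every digraph $D$ with $\lambda(D)\ge\alpha(D)$ is supereulerian.
\end{conjecture}

The bound cannot be lowered. For $a\ge2$, take complete digraphs on sets $X$ and $Y$ and an independent set $W$, all of size $a$. Add all arcs from $X$ to $W\cup Y$, all arcs from $W$ to $Y$, and $a-1$ disjoint arcs from $Y$ to $X$. This digraph has $\alpha=a$ and $\lambda=a-1$. A spanning closed trail would enter $Y$ at least $a$ times, once from each vertex of $W$, but it can leave $Y$ only $a-1$ times.

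Bang-Jensen and Maddaloni \cite{BM} proved Conjecture~\ref{conj} for semicomplete multipartite digraphs and for quasi-transitive digraphs. For arbitrary digraphs they obtained the following relaxation, which puts no bound on the number of trails.

\begin{theorem}[\cite{BM}]\label{thm:BM}
If $D$ has at least two vertices and $\lambda(D)\ge\alpha(D)$, then $V(D)$ can be covered by vertex-disjoint closed trails of positive length.
\end{theorem}

Later work has dealt with special cases. Bang-Jensen, Havet and Yeo \cite{BHY} studied semicomplete digraphs with prescribed or forbidden arcs. Liu and Zhou \cite{LZ} recently considered digraphs with $\alpha_2=4$, where $\alpha_2\ge\alpha$ is the largest size of a set that spans no cycle of length two. In another direction, Bessy and Thomass\'e \cite{BT} proved that every strong digraph is covered by $\alpha$ cycles, but these cycles may share arcs.

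More is known if one assumes large \emph{vertex}-connectivity, a setting that goes back to Jackson and Ordaz \cite{Jackson,JO}; see also \cite{KO}. Jackson's bound on the vertex-connectivity that forces a Hamilton cycle, in terms of $\alpha_2$, was improved in \cite{AS,LN} and is now linear \cite{Linear}. A bound in terms of $\alpha$ is given in \cite{Disjoint}. These theorems do not apply under an assumption on $\lambda$, since a digraph with $\alpha=2$ and arbitrarily large $\lambda$ can have a cut vertex. We are not aware of any earlier proof that $\lambda(D)\ge f(\alpha(D))$ implies that $D$ is supereulerian, for any function $f$.

Our main result shows that such a function exists and that it is linear.

\begin{theorem}\label{thm:main}
Every digraph $D$ with $\lambda(D)\ge2\alpha(D)$ is supereulerian.
\end{theorem}

By the example above, the least possible $f$ satisfies $a\le f(a)\le 2a$. We do not remove the factor $2$, so Conjecture~\ref{conj} itself remains open in general. With the conjectured constant we prove the following, where a single vertex counts as a closed trail.

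\begin{theorem}\label{thm:exact}
Let $D$ be a digraph with $\lambda(D)\ge\alpha(D)$. Then $V(D)$ can be covered by at most $\alpha(D)$ vertex-disjoint closed trails. If some vertex reaches all other vertices by paths of length at most two, then $D$ is supereulerian.
\end{theorem}

The second statement is sharp, because the example above has such a vertex.

In outline, our proof resembles the one by which Ferber, Nenadov, Noever, Peter and \v{S}kori\'c \cite{FNNPS} proved that random digraphs are resiliently Hamiltonian. Their proof combines the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS} with a connecting argument of Montgomery \cite{Montgomery}. Absorbers are fixed in advance so that each can be switched on regardless of the others, a connecting lemma joins them into one structure, and Hall's theorem covers the remaining vertices.

We assume no pseudorandomness, and the corresponding steps of our proof are different. Our absorbers come from paths of length at most two that start in a small set; dominating sets were used for a related purpose in tournaments by K\"uhn, Lapinskas, Osthus and Patel \cite{KLOP}. Our connecting lemma comes from a theorem of Mader \cite{Mader81}. The main difficulty is that every absorber in use takes up room in the cuts of $D$, so we cannot cover first and absorb afterwards. We make both choices at once, using the topological version of Hall's theorem \cite{AH,Meshulam}. The new ingredient is Lemma~\ref{lem:merge}, which bounds the homology of a complex of directed forests in terms of an independence number.

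Section~\ref{sec:tools} collects the known results that we need. In Section~\ref{sec:main} we state a more precise result, Theorem~\ref{thm:general}, deduce Theorems~\ref{thm:main} and~\ref{thm:exact} from it, and reduce it to a Connecting Lemma and an Absorbing Lemma. These two lemmas are proved in Sections~\ref{sec:connect} and~\ref{sec:absorb}.

\subsection{Notation and definitions}

Digraphs are finite. They may have parallel and opposite arcs, and they have no loops unless we say so. We write $V(D)$ and $A(D)$ for the vertex set and the arc set of $D$. An arc $uv$ has \emph{tail} $u$ and \emph{head} $v$. Paths and cycles are directed. For $Z\subseteq V(D)$, we denote by $D[Z]$ the induced subdigraph and by $d^+_D(Z)$ the number of arcs with tail in $Z$ and head outside $Z$. Thus $\lambda(D)$ is the minimum of $d^+_D(Z)$ over all nonempty proper subsets $Z$, and $\lambda(D)=\infty$ if $D$ has one vertex. The digraph without vertices has independence number $0$. We abbreviate $S\cup\{v\}$ and $S\setminus\{v\}$ to $S+v$ and $S-v$.

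A digraph is \emph{balanced} if the in-degree of each vertex equals its out-degree. By Euler's theorem, each weak component of a balanced digraph is traversed by a closed trail.

A \emph{complex} is a nonempty finite family of finite sets, called \emph{faces}, which is closed under taking subsets. For a complex $\K$ and a set $B$, we write $\K[B]$ for the complex of faces contained in $B$. The \emph{join} $\K*\mathcal L$ of complexes on disjoint ground sets consists of all unions of a face of $\K$ and a face of $\mathcal L$.

\section{Tools and preliminaries}\label{sec:tools}

The results in this section are known. We include the proofs that take only a few lines.

\subsection{Topological tools}

We use reduced simplicial homology with rational coefficients, so the empty face is a chain of dimension $-1$. Let $\eta(\K)$ be the least $k\ge0$ with $\widetilde H_{k-1}(\K)\neq0$, and let $\eta(\K)=\infty$ if there is no such $k$. Since we work over a field, cohomology gives the same number. Note that $\eta(\K)\ge1$ if $\K$ has a nonempty face. The K\"unneth formula gives
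\begin{equation}\label{eq:join}
\eta(\K*\mathcal L)=\eta(\K)+\eta(\mathcal L).
\end{equation}

The next lemma is Meshulam's homological form \cite{Meshulam} of a theorem that originates in the work of Aharoni and Haxell \cite{AH}.

\begin{lemma}\label{lem:hall}
Let $\C$ be a complex in which every element of the ground set has a colour from a finite set $\Gamma$. For $X\subseteq\Gamma$, let $\C_X$ consist of the faces all of whose elements have colours in $X$. If $\eta(\C_X)\ge|X|$ for every nonempty $X\subseteq\Gamma$, then some face of $\C$ contains exactly one element of each colour.
\end{lemma}

\begin{proof}
Order $\Gamma$. For every $X=\{x_1<\dots<x_k\}\subseteq\Gamma$ we choose a $(k-1)$-dimensional chain $c_X$ of $\C_X$, such that $c_\emptyset$ is the empty face and
\[
\partial c_X=\sum_{i=1}^k(-1)^{i-1}c_{X-x_i}.
\]
This is possible by induction on $k$, because the right-hand side is a cycle of $\C_X$ and $\widetilde H_{k-2}(\C_X)=0$.

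The colouring induces a chain map $\tau$ from $\C$ to the full simplex on $\Gamma$, which sends every face with a repeated colour to $0$. We claim that $\tau(c_X)$ is the oriented simplex $[X]$. This holds for $X=\emptyset$. Otherwise $\tau(c_X)$ is a multiple of $[X]$, and by induction its boundary is $\partial[X]\ne0$, which proves the claim. In particular $\tau(c_\Gamma)\neq0$, so $c_\Gamma$ involves a face of the required kind.
\end{proof}

\subsection{Domination in two steps}

\begin{definition}
A set $R\subseteq V(D)$ is a \emph{base} of $D$ if every vertex can be reached from $R$ by a path of length at most two.
\end{definition}

\begin{lemma}[Chv\'atal and Lov\'asz \cite{CL}]\label{lem:base}
Every digraph has a base which is an independent set.
\end{lemma}

\begin{proof}
Delete a vertex $v$ and its out-neighbours, and take by induction an independent base $R$ of what is left. If some vertex of $R$ sends an arc to $v$, then $R$ is a base of the whole digraph. If not, then $R+v$ is an independent base.
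\end{proof}

\subsection{Splitting off}

Let $z$ be a vertex whose in-degree and out-degree are equal. To \emph{split off} $z$, we pair the arcs entering $z$ with the arcs leaving $z$, replace each pair $uz,zv$ by a \emph{new} arc $uv$, and delete $z$. New arcs may be loops. For $k\ge1$, a digraph $D$ is \emph{$k$-minimal} if $\lambda(D)\ge k$ and $\lambda(D-e)<k$ for every arc $e$. We use two theorems of Mader \cite{Mader74,Mader82}; see also \cite{BG}.

\begin{theorem}\label{thm:mader}
Let $k\ge1$ and let $D$ be a digraph with at least two vertices and $\lambda(D)\ge k$.
\begin{enumerate}[$(i)$]
\item If $z$ has equal in-degree and out-degree, then $z$ can be split off so that the resulting digraph $D'$ satisfies $\lambda(D')\ge k$.
\item If $D$ is $k$-minimal, then it has a vertex whose in-degree and out-degree are both $k$.
\end{enumerate}
\end{theorem}

The vertex in $(ii)$ can be chosen different from any given vertex $x$. Indeed, gluing two copies of $D$ at $x$ gives a $k$-minimal digraph in which $x$ has out-degree at least $2k$, and we may apply $(ii)$ to this digraph.

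\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The connectivity that we need beyond $\alpha(D)$ depends only on the size of a base.

\begin{theorem}\label{thm:general}
Let $D$ be a digraph with a base of size $q$.
\begin{enumerate}[$(a)$]
\item If $\lambda(D)\ge\alpha(D)$, then $V(D)$ can be covered by at most $q$ vertex-disjoint closed trails.
\item If $\lambda(D)\ge\alpha(D)+q$, then $D$ is supereulerian.
\item If $\lambda(D)\ge\alpha(D)+q+1$, then for all $x,y\in V(D)$ there is a trail from $x$ to $y$ that visits every vertex.
\end{enumerate}
\end{theorem}

The results of the introduction follow at once.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:exact}]
By Lemma~\ref{lem:base}, $D$ has a base of size $q\le\alpha(D)$. Part $(b)$ gives Theorem~\ref{thm:main}, and part $(a)$ gives the first statement of Theorem~\ref{thm:exact}. The second statement is part $(a)$ with $q=1$.
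\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

The first of our two main lemmas attaches all vertices to a given base. Its hypothesis compares each cut with the independence number of one of its sides.

\begin{lemma}[\textbf{Absorbing Lemma}]\label{lem:absorbing}
Let $R$ be a base of a digraph $D$, and suppose that
\begin{equation}\label{eq:cuts}
d^+_D(Z)\ge\alpha(D[Z\setminus R])\qquad\text{for every nonempty } Z\subsetneq V(D).
\end{equation}
Then $D$ has a balanced spanning subdigraph in which every vertex can be reached from $R$.
\end{lemma}

The second lemma joins prescribed vertices by a trail, at the cost of one unit of arc-connectivity per connection.

\begin{lemma}[\textbf{Connecting Lemma}]\label{lem:connecting}
Let $D$ be a digraph with $\lambda(D)\ge t$, and let $x_0,\dots,x_t$ be vertices, not necessarily distinct. Then there is a trail $P$ from $x_0$ to $x_t$ which visits every $x_i$ and satisfies $\lambda(D-A(P))\ge\lambda(D)-t$.
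\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\{y_1,\dots,y_q\}$ be a base. For $(a)$, apply Lemma~\ref{lem:absorbing} to this base. Every weak component of the resulting balanced subdigraph contains some $y_i$, so there are at most $q$ components, and each is traversed by a closed trail.

For $(b)$ apply Lemma~\ref{lem:connecting} to the sequence $y_1,\dots,y_q,y_1$, and for $(c)$ apply it to $x,y_1,\dots,y_q,y$. In both cases we obtain a trail $P$ such that $D':=D-A(P)$ satisfies $\lambda(D')\ge\alpha(D)$. Put $R:=V(P)$.

Every arc of $P$ has both ends in $R$. A shortest path from $R$ to another vertex therefore uses no arc of $P$, so $R$ is a base of $D'$. For the same reason $D'[Z\setminus R]=D[Z\setminus R]$ for every $Z$, so $D'$ satisfies \eqref{eq:cuts}. Lemma~\ref{lem:absorbing} gives a balanced spanning subdigraph of $D'$ each of whose weak components meets $P$. Traverse each component by a closed trail, and insert this trail into $P$ at a common vertex. The result is a trail with the same ends as $P$ that visits every vertex.
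\end{proof}

\section{Proof of the Connecting Lemma}\label{sec:connect}

The case of a single connection is due to Mader \cite{Mader81}. To keep the paper self-contained, we derive it from Theorem~\ref{thm:mader}.

\begin{lemma}\label{lem:path}
Let $k\ge1$ and $\lambda(D)\ge k$. For all $x,y\in V(D)$ there is a path $P$ from $x$ to $y$ with $\lambda(D-A(P))\ge k-1$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices and then on the number of arcs. We may assume that $x\ne y$ and that $D$ is $k$-minimal. Call a vertex \emph{light} if its in-degree and out-degree are both $k$.

We begin with an observation. Suppose that $D'$ arises from $D$ by splitting off a light vertex $z$. For $S'\subseteq A(D')$, let $S\subseteq A(D)$ be obtained from $S'$ by replacing each new arc by the two arcs that it came from. Distinct arcs of $D'-S'$ leaving $Z-z$ give distinct arcs of $D-S$ leaving $Z$. Hence
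\begin{equation}\label{eq:lift}
d^+_{D-S}(Z)\ge\lambda(D'-S')\quad\text{for every nonempty } Z\subsetneq V(D)\text{ other than }\{z\}\text{ and }V(D)-z.
\end{equation}
A path has at most one arc entering $z$ and at most one arc leaving $z$. So if $\lambda(D'-S')\ge k-1$, then every path $P$ with $A(P)\subseteq S$ satisfies $\lambda(D-A(P))\ge k-1$. Loops do not affect $\lambda$, and we discard them whenever we apply the induction hypothesis.

Suppose first that some vertex $z\notin\{x,y\}$ is light. Split it off by Theorem~\ref{thm:mader}$(i)$, and let $S'$ be the arc set of a path from $x$ to $y$ given by induction in $D'$. Then $S$ contains a path from $x$ to $y$, and we are done by the observation.

Otherwise $y$ is light, by Theorem~\ref{thm:mader}$(ii)$ and the remark after it. Split off $y$ so that $\lambda(D')\ge k$. We claim that $D'$ has an arc $g$, possibly a loop, with $\lambda(D'-g)\ge k$. If not, then $D'$ has no loops, so it has at least two vertices, and it is $k$-minimal. It then has a light vertex $z\ne x$. The degrees of $z$ in $D$ and in $D'$ are the same, so $z\notin\{x,y\}$ is light in $D$, contrary to our assumption.

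The arc $g$ is new, since otherwise \eqref{eq:lift} with $S'=\{g\}$ would give $\lambda(D-g)\ge k$. Say that $g$ came from $uy$ and $yv$. By induction, $D'-g$ has a path $P'$ from $x$ to $u$ with $\lambda(D'-g-A(P'))\ge k-1$. For $S':=A(P')+g$, the set $S$ contains a path from $x$ to $y$, and the observation applies again.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:connecting}]
We may assume that $D$ has at least two vertices. For $i=1,\dots,t$, apply Lemma~\ref{lem:path} with $k=\lambda(D)-i+1$ to find a path from $x_{i-1}$ to $x_i$, and delete its arcs before the next step. The paths are arc-disjoint, so their concatenation is the required trail.
\end{proof}

\section{Proof of the Absorbing Lemma}\label{sec:absorb}

We want to give every vertex outside $R$ one entering arc, so that the chosen arcs contain no cycle and extend to a balanced subdigraph. Balance is a matching condition, while the acyclic choices form a complex. To apply Lemma~\ref{lem:hall} we need lower bounds on $\eta$ for parts of this complex.

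\subsection{Merging roots}

If a directed forest has more than $\alpha(D)$ roots, then two of them are joined by an arc, and adding this arc merges their trees. An exchange of this kind underlies the Gallai--Milgram theorem \cite{GM}. The next lemma turns it into a statement about homology. Complexes of directed forests were studied by Kozlov \cite{Kozlov} and Engstr\"om \cite{Engstrom}. The idea of proving that homology vanishes by inverting a Laplacian-type operator is familiar from Garland's method, see for example \cite{ABM}.

\begin{lemma}\label{lem:merge}
Let $\K$ be a complex whose ground set is the disjoint union of possibly empty classes $E_v$, $v\in Y$, where $Y$ is finite. Suppose that every face contains at most one element of each class. For a face $F$, let
\[
\rho(F):=\{v\in Y: F\cap E_v=\emptyset\}
\]
be its set of \emph{roots}. Let $Q$ be a digraph on $Y$, with loops allowed and without parallel arcs, and let $a\ge0$. Suppose that the following holds:
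\begin{enumerate}[$(i)$]
\item for every arc $uv$ of $Q$ there is an element $e_{uv}\in E_v$ such that $F+e_{uv}\in\K$ whenever $F\in\K$ and $u,v\in\rho(F)$;
\item every subset of $Y$ with more than $a$ elements spans an arc of $Q$, possibly a loop.
\end{enumerate}
Then $\eta(\K)\ge|Y|-a$.
\end{lemma}

\begin{proof}
Order $Y$, and for $v\in Y$ and $S\subseteq Y$ put $\eps(v,S):=(-1)^{|\{s\in S\,:\,s<v\}|}$. This sign does not depend on whether $v$ belongs to $S$. For $x\in S$ and $v\notin S$ we have
\begin{equation}\label{eq:signs}
\eps(v,S)\,\eps(x,S+v)=-\eps(x,S)\,\eps(v,S-x).
\end{equation}

Let $C_j$ be the space of rational functions on the faces with exactly $j$ roots. Writing $F_v$ for the element of $F\cap E_v$, define $\delta\colon C_j\to C_{j-1}$ and $h\colon C_j\to C_{j+1}$ by
\begin{align*}
(\delta\varphi)(F)&:=\sum_{v\in Y\setminus\rho(F)}\eps(v,\rho(F))\,\varphi(F-F_v),\\
(h\varphi)(F)&:=\sum_{\substack{uv\in A(Q)\\ u,v\in\rho(F)}}\eps(v,\rho(F))\,\varphi(F+e_{uv}).
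\end{align*}
The map $h$ is well defined by $(i)$. The map $\delta$ is the simplicial coboundary for a suitable orientation of the faces. Indeed, if the elements of $F$ are ordered by their classes, then the usual sign for deleting $F_v$ is $\eps(v,Y)\,\eps(v,\rho(F))$. Multiplying the orientation of each face $F$ by $\prod_{v\notin\rho(F)}\eps(v,Y)$ removes the first factor.

A face with $j$ roots has $|Y|-j$ elements. So we have to show that, for $j>a$, every cocycle in $C_j$ is a coboundary. We deduce this from the following claim.

\begin{claim}\label{claim:invert}
For $j>a$, the map $M:=\delta h+h\delta$ is a bijection of $C_j$.
\end{claim}

If $\varphi\in C_j$ is a cocycle, then $M\varphi=\delta h\varphi$ is a coboundary. By the claim, $M$ maps the finite-dimensional space of cocycles injectively into its subspace of coboundaries. The two spaces are therefore equal, as required.
\end{proof}

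\begin{proof}[Proof of Claim \ref{claim:invert}]
For a face $G$ and a set $S\subseteq\rho(G)$, let $\varphi_{G,S}\in C_{|S|}$ be the indicator function of
\[
\{F\in\K: G\subseteq F\text{ and }\rho(F)=S\}.
\]
Since $\varphi_{F,\rho(F)}$ is the indicator of the single face $F$, the functions $\varphi_{G,S}$ with $|S|=j$ span $C_j$. Let $\Phi_i$ be the span, in $\bigoplus_j C_j$, of all $\varphi_{G,S}$ with $|G|\le i$, and let $\Phi_{-1}:=0$.

We first compute the action of $\delta$ and $h$. The term indexed by $x$ in $(\delta\varphi_{G,S})(F)$ is nonzero exactly when $x\in S$, $\rho(F)=S-x$ and $G\subseteq F-F_x$. As $x$ is a root of $G$, the last condition is equivalent to $G\subseteq F$. Hence
\begin{equation}\label{eq:delta}
\delta\varphi_{G,S}=\sum_{x\in S}\eps(x,S)\,\varphi_{G,S-x}.
\end{equation}

The term indexed by $uv$ in $(h\varphi_{G,S})(F)$ is nonzero exactly when $v\notin S$, $u\in S+v$, $\rho(F)=S+v$ and $G\subseteq F+e_{uv}$. If $v\in\rho(G)$, then the last condition says that $G\subseteq F$, and the arc contributes $\eps(v,S)\varphi_{G,S+v}$. If $v\notin\rho(G)$, then the condition forces $e_{uv}\in G$, and the arc contributes $\eps(v,S)\varphi_{G-e_{uv},S+v}\in\Phi_{|G|-1}$. For $v\notin S$, let $w(v,S)$ be the number of arcs of $Q$ with tail in $S+v$ and head $v$. We have shown that
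\begin{equation}\label{eq:h}
h\varphi_{G,S}\equiv\sum_{v\in\rho(G)\setminus S}w(v,S)\,\eps(v,S)\,\varphi_{G,S+v}\pmod{\Phi_{|G|-1}}.
\end{equation}
In particular, $\delta$ and $h$ map every $\Phi_i$ into itself.

Now fix $G$ and combine \eqref{eq:delta} with \eqref{eq:h}. In the resulting expression for $M\varphi_{G,S}$ modulo $\Phi_{|G|-1}$, the coefficient of $\varphi_{G,S}$ is
\begin{equation}\label{eq:diag}
\sum_{v\in\rho(G)\setminus S}w(v,S)+\sum_{x\in S}w(x,S-x).
\end{equation}
The only other functions that occur are $\varphi_{G,S-x+v}$ with $x\in S$ and $v\in\rho(G)\setminus S$. By \eqref{eq:signs}, the coefficient of such a function is
\[
w(v,S)\,\eps(v,S)\,\eps(x,S+v)+w(v,S-x)\,\eps(x,S)\,\eps(v,S-x)=\pm\bigl(w(v,S)-w(v,S-x)\bigr).
\]
This is $\pm1$ if $xv$ is an arc of $Q$, and $0$ otherwise. So the absolute values of these coefficients add up to the number of arcs of $Q$ from $S$ to $\rho(G)\setminus S$, which is at most the first sum in \eqref{eq:diag}. The second sum in \eqref{eq:diag} counts the arcs of $Q$ spanned by $S$, including loops. By $(ii)$ it is positive when $|S|=j>a$.

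Thus these coefficients form a strictly diagonally dominant matrix, indexed by the $j$-element subsets of $\rho(G)$. Such a matrix is invertible. It follows that every $\varphi_{G,S}$ with $|S|=j$ lies in $M(C_j)+(\Phi_{|G|-1}\cap C_j)$. By induction on $|G|$, all these functions lie in $M(C_j)$. Hence $M$ is surjective, and so bijective, on the finite-dimensional space $C_j$.
\end{proof}

\subsection{The proof}

Let $D$ and $R$ be as in Lemma~\ref{lem:absorbing}, and put $U:=V(D)\setminus R$. For each $u\in U$, let $t_u$ be the last arc of a shortest path from $R$ to $u$, and let $\pi(u)$ be its tail. We call $t_u$ the \emph{absorber} of $u$. Since $R$ is a base, either $\pi(u)\in R$, or $\pi(u)\in U$ and $\pi(\pi(u))\in R$. In particular, the set $T:=\{t_u:u\in U\}$ contains no cycle.

\begin{definition}
Let $\K$ be the complex of all sets $F\subseteq A(D)$ such that
\begin{enumerate}[\bfseries (K1)]
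\item the heads of the arcs of $F$ are distinct and lie in $U$, and
\item $F\cup T$ contains no cycle.
\end{enumerate}
\end{definition}

Condition (K2) ensures that the absorber of a vertex can be added to any face that does not yet enter this vertex, whichever other arcs have been chosen. The next lemma shows that, because the paths in $T$ are short, this condition still leaves us enough arcs between roots.

\begin{lemma}\label{lem:eta}
Let $Z\subseteq V(D)$ be nonempty, let $B$ be a set of arcs whose heads lie in $Z$, and let $m$ be the number of arcs of $D[Z]$ that are not in $B$. Then
\[
\eta(\K[B])\ge|Z\setminus R|-m-d^+_D(Z).
\]
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:merge} with $Y:=Z\setminus R$, where $E_v$ is the set of arcs of $B$ with head $v$. Let
\[
N:=\{v\in Y:\pi(v)\notin Z\},
\]
and define $Q$ as follows.
\begin{itemize}
\item If $v\in Y$ and $t_v\in B$, then $Q$ has a loop at $v$, and $e_{vv}:=t_v$.
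\item If $u,v\in N$ are distinct and $B$ contains an arc from $u$ to $v$, then $uv$ is an arc of $Q$, and $e_{uv}$ is one such arc of $B$.
\end{itemize}

We check $(i)$. Let $uv$ be an arc of $Q$, and let $F\in\K[B]$ have $u$ and $v$ among its roots. Clearly $F+e_{uv}$ satisfies (K1). If $u=v$, then $e_{uv}\in T$ and (K2) is clear as well.

Let $u\neq v$. If $F+e_{uv}$ violates (K2), then $F\cup T$ contains a path from $v$ to $u$. Follow this path backwards. Since $u$ is a root of $F$, the only arc of $F\cup T$ that enters $u$ is $t_u$. Its tail $\pi(u)$ lies outside $Z$, so no arc of $F$ enters $\pi(u)$. Consequently either $\pi(u)\in R$, or the only arc of $F\cup T$ entering $\pi(u)$ is its absorber, whose tail is in $R$. No arc of $F\cup T$ enters $R$. So every vertex of the path other than $u$ lies outside $Z$ or in $R$. This contradicts $v\in Z\setminus R$, and $(i)$ follows.

We check $(ii)$ with $a:=m+d^+_D(Z)$. Call the $m$ arcs of $D[Z]$ outside $B$ \emph{missing}. Let $I\subseteq Y$ span no arc of $Q$, and obtain $I'$ from $I$ by deleting the heads of all missing arcs. Then $|I|\le|I'|+m$.

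If $v\in I\setminus N$, then $\pi(v)\in Z$ and $t_v\notin B$, so $t_v$ is missing. Hence $I'\subseteq N$. Every arc of $D$ with both ends in $I\cap N$ is missing too, so $I'$ is independent in $D$. If $Z\neq V(D)$, then \eqref{eq:cuts} gives $|I'|\le d^+_D(Z)$. If $Z=V(D)$, then $N=\emptyset$, so $|I'|=0=d^+_D(Z)$. In both cases $|I|\le a$, as required.
\end{proof}

It remains to express balance as a choice of one element of each colour. Informally, every arc must say where the trail continues after it, or else declare itself unused. In addition, every vertex of $U$ receives one arc from a face of $\K$ and sends one arc on.

\begin{proof}[Proof of Lemma \ref{lem:absorbing}]
The set of colours is $\Gamma:=A(D)\cup U$. For every arc $f$, with tail $v$, let $P_f$ be the set of all pairs $(c,f)$ such that one of the following holds:
\begin{itemize}
\item $c$ is an arc with head $v$;
\item $c=v$ and $v\in U$;
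\item $c=f$.
\end{itemize}
Regard $P_f$ as the complex whose faces have at most one element, and let $\C$ be the join of $\K$ and all the complexes $P_f$. A pair $(c,f)$ gets the colour $c$, and an arc $e$ in the ground set of $\K$ gets the colour $e$.

We verify the hypothesis of Lemma~\ref{lem:hall}. Let $X\subseteq\Gamma$ be nonempty. Put $B:=X\cap A(D)$, and let $Z$ consist of the vertices in $X\cap U$ and the heads of the arcs in $B$. Then $Z\ne\emptyset$ and $|X|\le|B|+|Z\setminus R|$. Let $m$ be as in Lemma~\ref{lem:eta}.

The set $P_f$ has an element with a colour in $X$ precisely when $f\in B$ or the tail of $f$ lies in $Z$. No arc of $B$ leaves $Z$, so the number of such arcs $f$ is $|B|+m+d^+_D(Z)$. Thus $\C_X$ is the join of $\K[B]$ with this many complexes, each having a nonempty face. By \eqref{eq:join} and Lemma~\ref{lem:eta},
\[
\eta(\C_X)\ge\eta(\K[B])+|B|+m+d^+_D(Z)\ge|Z\setminus R|+|B|\ge|X|.
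\]

Lemma~\ref{lem:hall} now gives a face $\sigma$ of $\C$ with exactly one element of each colour, so $|\sigma|=|A(D)|+|U|$. Let $F\in\K$ be the part of $\sigma$ that lies in $\K$. By (K1) we have $|F|\le|U|$, and $\sigma$ contains at most one element of each $P_f$. So equality holds throughout: exactly one arc of $F$ enters each vertex of $U$, and $\sigma$ contains exactly one element of each $P_f$.

Let $H$ be the spanning subdigraph of $D$ formed by the arcs $f$ with $(f,f)\notin\sigma$. Fix a vertex $v$, and let $s$ be the number of pairs $(e,f)\in\sigma$ in which $e$ is an arc entering $v$ and $f$ is an arc leaving $v$.

An arc $e$ entering $v$ belongs to $H$ if and only if the element of $\sigma$ with colour $e$ is either one of these $s$ pairs or the arc $e\in F$. So the in-degree of $v$ in $H$ is $s+1$ if $v\in U$, and $s$ if $v\in R$.

An arc $f$ leaving $v$ belongs to $H$ if and only if the element of $\sigma$ in $P_f$ is either one of the $s$ pairs or the pair $(v,f)$. A pair of the second kind occurs exactly once if $v\in U$, and never if $v\in R$. So the out-degree of $v$ in $H$ equals its in-degree, and $H$ is balanced.

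Finally, $F\subseteq A(H)$, every vertex of $U$ is entered by an arc of $F$, and $F$ contains no cycle by (K2). Following the arcs of $F$ backwards from any vertex therefore leads to $R$. Hence every vertex can be reached from $R$ in $H$.
\end{proof}

\end{document}
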